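\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Stationary Lorentzian harmonic maps]{Failure of partial regularity for stationary harmonic maps into Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20, 53C43, 53C50, 35B65}
\keywords{Lorentzian harmonic map, stationary, partial regularity, convex integration}

\begin{abstract}
We show that the partial regularity of stationary harmonic maps into static Lorentzian manifolds is destroyed by arbitrarily small time-dependent perturbations of the target. Every static metric on $N\times\R$, with $N$ closed, is a $C^\infty$ limit of globally hyperbolic metrics which admit, in every domain dimension $m\ge3$, bounded stationary harmonic maps that are discontinuous at every point. These maps can have constant boundary values and arbitrarily small scaled energy on all balls, and they exist for a $C^1$-open set of metrics. The condition $m\geq 3$ is sharp: we prove that stationary harmonic maps with relatively compact image from a planar domain into any stably causal Lorentzian manifold are smooth.
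\end{abstract}
\maketitle

\section{Introduction}

Harmonic maps are the critical points of the Dirichlet energy. Their regularity is well understood when the target is a closed Riemannian manifold. Weak solutions are smooth if the domain has dimension $m=2$ (H\'elein \cite{He1}), and can be discontinuous everywhere if $m\ge3$ (Rivi\`ere \cite{Ri}). Regularity is restored by stationarity, that is, criticality under variations of the domain. Evans \cite{Ev} and Bethuel \cite{Be} proved that a stationary harmonic map is smooth outside a closed set of zero $(m-2)$-dimensional Hausdorff measure. Jiang, Li and Yu \cite{JLY} recently showed that this set can have dimension $m-2$.

Lorentzian targets arise in general relativity, in string theory, and through the conformal Gauss map of a Willmore surface \cite{Br}. The energy is then indefinite, and it is natural to ask how much of the Riemannian theory survives. In this paper we show that, for $m\ge 3$, stationarity gives no partial regularity for general globally hyperbolic targets.

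We first describe the setting. Let $L$ be a manifold with a smooth Lorentzian metric $h$. We embed $L$ as a closed submanifold of some $\R^J$, and $|\cdot|$ always denotes the Euclidean norm. Let $\Omega\subset\R^m$ be a bounded smooth domain. For a map $u\in W^{1,2}(\Omega,L)$ with relatively compact image, the energy is
\[
E_h(u)=\frac12\int_\Omega\sum_i h(\partial_iu,\partial_iu)\,dx .
\]
Put $A(X,Y)=D_XY-\nabla^h_XY$, where $D$ is the Euclidean connection. The tension field and the stress tensor of $u$ are
\[
\tau(u)=\Delta u-\sum_iA(u)(\partial_iu,\partial_iu),\qquad
S(u)=\tfrac12\operatorname{tr}(u^*h)\,I-u^*h .
\]
The main example is $L=N\times\R$, where $(N,h_N)$ is a closed connected Riemannian manifold of dimension $n\geq1$, isometrically embedded in $\R^{J-1}$, with the \emph{static} metric
\begin{equation}\label{static}
h_0=h_N-\beta\,dt^2,\qquad 0<\beta\in C^\infty(N).
\end{equation}

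For static targets, Isobe \cite{Is1,Is2} proved regularity when $m=2$, and partial regularity for a class of solutions of minimizing type. Zhu \cite{Zh} treated standard stationary spacetimes, de Sitter space and anti-de Sitter space. He showed that a weak solution is smooth if its scaled energy is small on all balls; see also \cite{AZ}, and \cite{He2} for removable singularities. The theorem of Li and Liu \cite{LL} extends the result of Evans and Bethuel to the targets \eqref{static}, and gives full regularity if $N$ carries no harmonic spheres $S^l$, $2\le l\le m-1$. The regularity theorems just quoted all rely on a conservation law supplied by Killing fields of the target. A general spacetime has no Killing field.

\begin{defn}
The map $u$ is \emph{weakly harmonic} if it solves the Euler--Lagrange system $\tau(u)=0$ in the sense of distributions.
\end{defn}

\begin{defn}
A weakly harmonic map $u$ is \emph{stationary} if $\frac{d}{ds}\big|_{s=0}E_h(u(x+sY(x)))=0$ for every $Y\in C_c^\infty(\Omega,\R^m)$. Equivalently, $\dv S(u)=0$ in the sense of distributions.
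\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $h_0$ be any static metric \eqref{static}, and let $j\in\mathbb N$ and $\epsilon>0$. There exist a function $\psi\in C_c^\infty(N\times\R)$ with $\|\psi\|_{C^j}<\epsilon$, a bounded open interval $\mathcal I$, and a $C^1$-neighborhood $\mathcal U$ of the metric $e^{2\psi}h_0$, with the following property.

For every smooth Lorentzian metric $h\in\mathcal U$, every bounded smooth domain $\Omega\subset\R^m$ with $m\ge3$, every $u_0\in C^\infty(\overline\Omega,N\times \mathcal I)$ and every $\delta>0$, there is a stationary harmonic map $u\in W^{1,2}(\Omega,N\times\overline{\mathcal I})$ for $h$, equal to $u_0$ on $\partial\Omega$, such that:
\begin{enumerate}
\item on every ball in $\Omega$, the essential range of $u$ is all of $N\times\overline{\mathcal I}$;
\item $\|u-u_0\|_{L^1}<\delta$ and $\displaystyle\lim_{r\to0}\,\sup_x\, r^{2-m}\int_{\Omega\cap B_r(x)}|\nabla u|^2=0$;
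\item if $u_0$ is harmonic for $h$, for example constant, then
\[
\sup_{x,\,r}\ r^{2-m}\int_{\Omega\cap B_r(x)}|\nabla u-\nabla u_0|^2<\delta .
\]
\end{enumerate}
\end{thm}

Here $\mathcal U$ is defined by the $C^1$ norm on a compact subset of $N\times\R$. By (1), no representative of $u$ is continuous at any point. The metric $e^{2\psi}h_0$ has the same light cones as $h_0$, so it is globally hyperbolic, and it is static outside a compact set. Thus partial regularity fails on an open set of metrics whose closure contains every static metric. By (3), small energy regularity fails as well. Since $N$ may be a flat torus, or just a circle, it does not help to exclude harmonic spheres in $N$.

Counterexamples are easy if one allows two time directions or gives up causality. If $v$ is Rivi\`ere's map, then $(v,v)$ is stationary in $(S^2\times S^2,\,g_{S^2}\oplus(-g_{S^2}))$, because its pull-back metric vanishes. For the same reason, Frehse's function \cite{Fr} gives the discontinuous stationary harmonic map $(\vartheta,s)=(\log\log(1/|x|),0)$ from a small disc into the cylinder $(\R/2\pi\mathbb Z)\times\R$ with the metric $2\,d\vartheta\,ds-2s\,d\vartheta^2$. Its image is a closed null geodesic. Neither device is available in Theorem \ref{main}. In fact, for $m=2$ a causality condition is enough for regularity. Recall that $(L,h)$ is \emph{stably causal} if it has a smooth function with timelike gradient. Globally hyperbolic manifolds are stably causal.

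\begin{thm}\label{surface}
Let $(L,h)$ be stably causal and $\Omega\subset\R^2$. Every stationary harmonic map $u\in W^{1,2}(\Omega,L)$ with relatively compact image is smooth.
\end{thm}

The proof of Theorem \ref{main} starts from the fact that, for a geodesic $\gamma:[0,\ell]\to L$ and a function $w$, the map $\gamma\circ w$ has tension $\gamma'(w)\Delta w$. We take for $w$ the logarithmic potential of a periodic array of thin tubes of codimension two. This replaces an error in the equation pointing in the direction $\gamma'(0)$ by one pointing in the direction $\gamma'(\ell)$. In a Riemannian target nothing is gained. In a Lorentzian target, however, a unit spacelike vector can be a positive combination of unit spacelike vectors with total weight less than one. If geodesics bring these vectors back to where they can be split again, the error decays geometrically. For $m\ge3$ the tubes also carry a stress, whose sign is that of $h(\gamma',\gamma')$. Spacelike and timelike geodesics together therefore cancel any error in the stationarity identity.

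The iteration is a form of convex integration, which M\"uller and \v Sver\'ak \cite{MSv} used to construct irregular solutions of elliptic systems. We borrow the stress error from De Lellis and Sz\'ekelyhidi \cite{DLS}, the use of straight and concentrated tubes from \cite{DS,MoS}, and the scaling of the potential from Cioranescu and Murat \cite{CM}. Theorem \ref{surface} is a Lorentzian counterpart of Gr\"uter's theorem \cite{Gr} on weakly conformal solutions, with a different proof. Our examples need a long time interval $\mathcal I$. We do not decide whether partial regularity holds for maps of small time oscillation, or for exact de Sitter space.

In Section \ref{sec:trees} we show how to insert a tree of geodesics into a smooth map. Section \ref{sec:flex} constructs discontinuous solutions whenever the target has enough such trees. We prove Theorem \ref{main} in Section \ref{sec:main} and Theorem \ref{surface} in Section \ref{sec:surface}.

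\section{Geodesic trees}\label{sec:trees}

In this section and the next, $m\ge3$ and $h$ may have any signature.

\begin{defn}
Trees are defined recursively, in finitely many steps. A \emph{tree} $\T$ with \emph{root} $b\in T_pL$ consists of finitely many (possibly no) geodesics $\gamma_i:[0,\ell_i]\to L$ starting at $p$ and, for each $i$, a tree $\T_i$ with root $\gamma_i'(\ell_i)$. The geodesics occurring in this recursion are the \emph{edges}, and the base points of the roots are the \emph{vertices}. The \emph{defect vector} at $p$ is $b-\sum_i\gamma_i'(0)$. The \emph{energy}, \emph{cost} and \emph{defect} of $\T$ are
\begin{align*}
e(\T)&=\sum_i\big(\ell_i\,h(\gamma_i',\gamma_i')+e(\T_i)\big),\qquad
c(\T)=\sum_i\big(\ell_i\max|\gamma_i'|^2+c(\T_i)\big),\\
d(\T)&=\Big|b-\sum_i\gamma_i'(0)\Big|+\sum_id(\T_i).
\end{align*}
\end{defn}

We use three operations on trees. Replacing each edge $\gamma(s)$ by $\gamma(\lambda s)$, $\lambda>0$, and $b$ by $\lambda b$ multiplies $e,c,d$ by $\lambda$. Trees based at the same point can be added; roots, energies and costs add, and the defect is subadditive. Finally, if $v$ is the defect vector at some vertex, we may \emph{attach} there a tree $\T'$ with root $v$. This adds $e(\T')$ and $c(\T')$, and replaces the term $|v|$ in the defect by $d(\T')$. Note also that $|e(\T)|\le C\,c(\T)$ for trees in a fixed compact set.

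Errors will be measured in a Morrey norm. For a real function $f$ on $\Omega$, put
\[
[f]=\sup_{x\in\R^m,\ r>0}r^{2-m}\int_{\Omega\cap B_r(x)}f .
\]
For functions, vector fields and matrix fields put $\|f\|=[\,|f|\,]$, using the operator norm on matrices. The bracket is monotone and subadditive, and $\|f\|_{L^1}\le C\|f\|$. If a uniformly bounded sequence tends to zero in measure, then it tends to zero in $\|\cdot\|$. For sequences of fields on $\Omega$, the symbol $o(1)$ refers to this norm.

Fix a two-plane $P\subset\R^m$, identified isometrically with $\R^2$. Let $\Pi$ be the orthogonal projection onto $P$ and $\Pi^\perp=I-\Pi$. A function has \emph{frequency $k$} if it has the form $z(k\Pi x)$ with $z$ a $\mathbb Z^2$-periodic function. Its mean value is denoted by $\langle\cdot\rangle$.

\begin{lem}\label{periodic}
Let $z_k$ be smooth of frequency $k$. Then $\|z_k\|\le C\langle|z_k|\rangle$. If $\langle|z_k|\rangle$ is bounded and $\langle z_k\rangle\to\bar z$, then $[f\one_Q(z_k-\bar z)]\to0$ for every closed cube $Q\subset\Omega$ and every $f\in C(Q)$. In particular, $z_k\to\bar z$ as distributions.
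\end{lem}

\begin{proof}
Tile $\R^m$ by cubes of side $1/k$ adapted to the period lattice. Counting tiles if $r\ge1/k$, and using the invariance along $P^\perp$ if $r\le1/k$, we find
\[
r^{2-m}\int_{B_r(x)}|z_k|\le C(r^2+k^{-2})\langle|z_k|\rangle .
\]
This proves the first assertion, and reduces the second to balls with radius bounded below. The tiles meeting the boundary of the convex set $Q\cap B_r(x)$ have total volume $O(1/k)$, uniformly in $x$ and $r$. On each tile inside this set, $f$ is nearly constant and $z_k$ has mean $\langle z_k\rangle$. The second assertion follows.
\end{proof}

A sequence $M_k$ of symmetric matrix fields is \emph{negligible} if $\dv M_k=\dv Z_k$ in $\Omega$, where each $Z_k$ is a bounded symmetric matrix field and $\|Z_k\|\to0$.

\begin{lem}\label{negl}
Let $M_k,M_k'$ be symmetric matrix fields and $g_k$ vector fields, all smooth and of frequency $k$. Suppose that $\langle|M_k|\rangle$ is bounded and
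\[
\langle M_k\rangle\to\bar M,\qquad \dv M_k=\dv M_k'+g_k,\qquad\langle|M_k'|+|g_k|\rangle\to0 .
\]
Then $f(M_k-\bar M)$ is negligible for every $f\in C_c^\infty(\Omega)$.
\end{lem}

\begin{proof}
We have $\dv(f(M_k-\bar M))=\dv(fM_k')+G_k$, where $G_k=fg_k+(M_k-\bar M-M_k')\nabla f$. By Lemma \ref{periodic}, $\|fM_k'\|\to0$, $\|G_k\|$ is bounded, and $G_k\to0$ as distributions. Let $X_k$ be the Newtonian potential of $G_k$, and put
\[
Z_k=\nabla X_k+(\nabla X_k)^{\mathsf T}-(\dv X_k)I .
\]
Then $\dv Z_k=\Delta X_k=G_k$, and $Z_k$ is the convolution of $G_k$ with a locally integrable kernel. On the ball of radius $\operatorname{diam}\Omega$, split the kernel into a smooth part and a part of $L^1$ norm at most $\sigma$. The first contribution to $Z_k$ tends to zero uniformly on $\Omega$. The second has norm at most $\sigma\|G_k\|$, by Minkowski's inequality. As $\sigma$ is arbitrary, $\|Z_k\|\to0$.
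\end{proof}

For a real function $w$, write $S(w)=\frac12|\nabla w|^2I-\nabla w\otimes\nabla w$. The next lemma gives the scalar profile.

\begin{lem}\label{profile}
Given $a,\ell>0$, there are smooth functions $w_k$ and $\rho_k\ge0$ of frequency $k$ such that, for large $k$:
\begin{enumerate}
\item $\Delta w_k=a(1-\rho_k)$ and $\langle\rho_k\rangle=1$;
\item $-Ck^{-2}\le w_k\le\ell+Ck^{-2}$, and $|w_k-\ell|\le Ck^{-2}$ on $\operatorname{supp}\rho_k$;
\item $\langle|w_k|+|\nabla w_k|\rangle\to0$ and $\langle|\nabla w_k|^2\rangle\to a\ell$;
\item for $f\in C_c^\infty(\Omega)$, both $f\big(S(w_k)-\frac{a\ell}2\Pi^\perp\big)$ and $f(\rho_k-1)\Pi^\perp$ are negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the Green function of $\R^2/\mathbb Z^2$ with $\Delta G=1-\delta_0$ and mean zero. It is bounded below, it belongs to $W^{1,1}$, and $G+\frac1{2\pi}\log|\cdot|$ is smooth near $0$. Let $\varrho_\varepsilon$ be a standard radial mollifier supported in $\overline B_\varepsilon$, extended periodically. Set
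\[
\varepsilon=\exp(-2\pi\ell k^2/a),\qquad w_k(x)=\frac a{k^2}(G*\varrho_\varepsilon)(k\Pi x),\qquad\rho_k(x)=\varrho_\varepsilon(k\Pi x).
\]
Then (1) holds. We have $G*\varrho_\varepsilon\le\frac1{2\pi}\log\frac1\varepsilon+C$ everywhere, and $|G*\varrho_\varepsilon-\frac1{2\pi}\log\frac1\varepsilon|\le C$ on $B_\varepsilon$. This gives (2). Also $\langle|w_k|\rangle=O(k^{-2})$, $\langle|\nabla w_k|\rangle=O(k^{-1})$, and
\[
\langle|\nabla w_k|^2\rangle=-\langle w_k\Delta w_k\rangle=a\langle w_k\rho_k\rangle-a\langle w_k\rangle\to a\ell .
\]
This is (3). Since $w_k$ is invariant under a quarter turn of $P$, it follows that $\langle\nabla w_k\otimes\nabla w_k\rangle\to\frac{a\ell}2\Pi$. Hence $\langle S(w_k)\rangle\to\frac{a\ell}2\Pi^\perp$.

On $B_\varepsilon$ we can write $G*\varrho_\varepsilon$ as a radial function $\Lambda$ with $|\nabla\Lambda|\le C/\varepsilon$, plus a function with gradient bounded independently of $\varepsilon$. The radial function $q(r)=-\int_r^\varepsilon\varrho_\varepsilon\Lambda'$ vanishes for $r\ge\varepsilon$, and satisfies $|q|\le C\varepsilon^{-2}$ and $\nabla q=\varrho_\varepsilon\nabla\Lambda$. Extend $q$ periodically and put $p_k(x)=ak^{-2}q(k\Pi x)$. Then $\langle|p_k|\rangle=O(k^{-2})$ and $\rho_k\nabla w_k=\nabla p_k+O(k^{-1})\rho_k$. Therefore
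\[
\dv S(w_k)=-\Delta w_k\nabla w_k=\dv(ap_k\Pi)-a\nabla w_k+O(k^{-1})\rho_k .
\]
Moreover $\dv(\rho_k\Pi^\perp)=0$. Now (4) follows from Lemma \ref{negl}.
\end{proof}

\begin{defn}\label{modif}
Let $u\in C^\infty(\overline\Omega,L)$ and let $O\subset L$ be open. Let $F$, $M$, $\lambda$, $\kappa$ be bounded measurable fields on $\Omega$, where $F$ is $\R^J$-valued, $M$ is a symmetric matrix, and $\lambda,\kappa\ge0$. We say that $u$ \emph{admits the modification $(F,M;\lambda,\kappa)$ in $O$} if for every $\delta>0$ there are $\tilde u\in C^\infty(\overline\Omega,L)$ and a bounded symmetric matrix field $Z$ such that:
\begin{itemize}
\item[(M1)] $\tilde u=u$ near $\partial\Omega$, $\tilde u\in O$ wherever $\tilde u\ne u$, and $\|\tilde u-u\|+\|\nabla\tilde u-\nabla u\|\le\delta$;
\item[(M2)] $\dv(S(\tilde u)-S(u)-M-Z)=0$;
\item[(M3)] $\big[\,|\tau(\tilde u)-\tau(u)-F|+|Z|-\lambda\,\big]\le\delta$;
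\item[(M4)] $\big[\,|\nabla\tilde u|^2-|\nabla u|^2-\kappa\,\big]\le\delta$.
\end{itemize}
\end{defn}

Thus $F$ and $M$ are the intended changes of tension and stress, $\lambda$ bounds the error, and $\kappa$ bounds the added energy. The property passes to bounded limits of the data $(F,M;\lambda,\kappa)$ in the norm $\|\cdot\|$, since a small change of $M$ can be absorbed in $Z$.

\begin{lem}[Insertion]\label{insert}
Let $\T$ be a tree in an open set $O\subset L$, with root $b\in T_pL$, and let $\eta>0$. Then $p$ has an open neighborhood $V$ with the following property. For every $u\in C^\infty(\overline\Omega,L)$, every two-plane $P$, and every bounded measurable $\varphi\ge0$ vanishing outside $u^{-1}(V)$, the map $u$ admits in $O$ the modification
\begin{equation}\label{effect}
\Big(\varphi b,\ \tfrac12e(\T)\varphi\,\Pi^\perp;\ (d(\T)+\eta)\varphi,\ (c(\T)+\eta)\varphi\Big).
\end{equation}
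\end{lem}

\begin{rem}[Superposition]\label{super}
Suppose the conclusion holds for finitely many trees $\T_i$ in $O$, with neighborhoods $V_i$. Given planes $P_i$ and weights $\varphi_i$ vanishing outside $u^{-1}(V_i)$, the map $u$ admits the sum of the corresponding modifications. Indeed, perform them in turn, each with accuracy $\delta$. At the $i$th step, restrict $\varphi_i$ to the set where the current map lies in $V_i$. As $\delta\to0$ the current map tends to $u$ in measure. Since $V_i$ is open, the restricted weight tends to $\varphi_i$ in $\|\cdot\|$. The conditions (M1)--(M4) add up.
\end{rem}

\begin{proof}[Proof of Lemma \ref{insert}]
We use induction on the depth of $\T$. If there are no edges, take $\tilde u=u$. In general, $\T$ is the sum of an edgeless tree and of trees with one initial edge and no defect at the root. By Remark \ref{super} we may therefore assume that $\T$ consists of one edge $\gamma:[0,\ell]\to O$ with $\gamma'(0)=b$, followed by a tree $\T'$ with root $b'=\gamma'(\ell)$ for which the lemma is known. Let $e',c',d'$ be the energy, cost and defect of $\T'$, and let $V'$ be its neighborhood for $\eta$. It is enough to prove the conclusion with $4\eta$ in place of $\eta$.

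\emph{Step 1: the ansatz.} Extend $b$ to a smooth vector field $X$ near $p$, and put $\Gamma(y,s)=\exp_y(sX(y))$. Choose $V$ and $\sigma>0$ so small that, for $y\in\overline V$ and $-\sigma\le s\le\ell+\sigma$,
\begin{gather*}
\Gamma(y,s)\in O,\qquad\Gamma(y,\ell)\in V',\qquad|X(y)-b|\le\eta,\qquad|\partial_s\Gamma(y,\ell)-b'|\le\eta,\\
\ell\,|h(X(y),X(y))-h(b,b)|\le\eta,\qquad\ell\,|\partial_s\Gamma(y,s)|^2\le\ell\max|\gamma'|^2+\eta .
\end{gather*}
By approximation in measure, we may assume that $\varphi$ is a step function on finitely many disjoint closed cubes in $\Omega\cap u^{-1}(V)$. The construction is made on all these cubes at once. To simplify the notation we write it for $\varphi=a\one_Q$, $a>0$.

Let $Q'$ be a closed cube in the interior of $Q$. Choose $\chi\in C_c^\infty(\operatorname{int}Q)$ with $0\le\chi\le1$ and $\chi=1$ on $Q'$. Put $\Phi(x,s)=\Gamma(u(x),\chi(x)s)$ on $Q$ and $\Phi(x,s)=u(x)$ elsewhere. With $w_k$ from Lemma \ref{profile}, define
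\[
u_k(x)=\Phi(x,w_k(x)).
\]
By Lemmas \ref{periodic} and \ref{profile}, $\|w_k\|+\|\nabla w_k\|\to0$. Hence $\|u_k-u\|+\|\nabla u_k-\nabla u\|\to0$. The chain rule gives
\begin{equation}\label{chain}
\tau(u_k)=\tau(\Phi(\cdot,s))+2\sum_i(\nabla^h_{\partial_s}\partial_i\Phi)\,\partial_iw_k+(\nabla^h_{\partial_s}\partial_s\Phi)|\nabla w_k|^2+\partial_s\Phi\,\Delta w_k,
\end{equation}
with the right side evaluated at $s=w_k$. Each curve $\Phi(x,\cdot)$ is a geodesic. So the third term vanishes, and
\[
f:=h(\partial_s\Phi,\partial_s\Phi)=\chi^2h(X(u),X(u))
\]
is independent of $s$. Using Lemma \ref{profile}(1)--(3), we obtain
\begin{align}
\tau(u_k)&=\tau(u)+a\,\partial_s\Phi(\cdot,0)-a\rho_k\,\partial_s\Phi(\cdot,\ell)+o(1),\label{tau}\\
S(u_k)&=S(u)+fS(w_k)+o(1),\label{stress}\\
|\nabla u_k|^2&\le|\nabla u|^2+\big(\max|\gamma'|^2+\eta/\ell\big)\one_Q|\nabla w_k|^2+o(1).\label{cost}
\end{align}

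\emph{Step 2: insertion of $\T'$ in the tubes.} Put $\varphi_k=a\rho_k\one_{Q'}$. For large $k$, Lemma \ref{profile}(2) shows that $u_k\in V'$ on the support of $\varphi_k$. Apply the induction hypothesis to $u_k$, with the weight $\varphi_k$, the same plane $P$, and accuracy $1/k$. We obtain $\tilde u_k$ and $Z_k'$. Clearly $\tilde u_k$ satisfies (M1) relative to $u$, with $\delta\to0$. Below, $C$ does not depend on $k$, $Q'$ or $\chi$.

By \eqref{tau},
\begin{align*}
|\tau(\tilde u_k)-\tau(u)-\varphi b|\le{}&|\tau(\tilde u_k)-\tau(u_k)-\varphi_kb'|\\
&+\eta a(1+\rho_k)\one_{Q'}+Ca(1+\rho_k)\one_{Q\setminus Q'}+o(1).
\end{align*}
Next write $\varphi_k=a\chi\rho_k-a\chi\rho_k\one_{Q\setminus Q'}$. By \eqref{stress} and Lemma \ref{profile}(4), the field $S(\tilde u_k)-S(u)-\frac12e(\T)\varphi\Pi^\perp$ has the same divergence as a bounded symmetric field
\[
Z_k=Z_k'+\frac a2\Big(\ell f+e'\chi-e(\T)\one_Q-e'\chi\rho_k\one_{Q\setminus Q'}\Big)\Pi^\perp+o(1).
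\]
Since $e(\T)=\ell h(b,b)+e'$, we have
\[
|Z_k|\le|Z_k'|+\eta a\one_{Q'}+Ca(1+\rho_k)\one_{Q\setminus Q'}+o(1).
\]
Add these two estimates and use (M3) for $\T'$. Likewise, add \eqref{cost} and (M4) for $\T'$. By Lemma \ref{periodic}, in the resulting brackets we may replace $\rho_k$ by $1$ and $|\nabla w_k|^2$ by $a\ell$, with errors tending to zero. As $d(\T)=d'$, this shows that $u$ admits the modification
\[
\Big(\varphi b,\ \tfrac12e(\T)\varphi\Pi^\perp;\ (d(\T)+4\eta)\varphi+Ca\one_{Q\setminus Q'},\ (c(\T)+2\eta)\varphi\Big).
\]
Letting $Q'$ increase to $Q$ completes the proof.
\end{proof}

\section{Construction of discontinuous solutions}\label{sec:flex}

In this section we isolate the property of the target that makes the iteration work.

\begin{defn}\label{flex}
A connected open set $U\subset L$ with compact closure is \emph{flexible} if the following two conditions hold.
\begin{itemize}
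\item[(F1)] For every compact $K\subset U$ there are a compact $K'\subset U$ and a constant $C$ such that every vector $b$ based in $K$ is the root of trees in $K'$ with cost at most $C|b|$ and arbitrarily small defect.
\item[(F2)] In some compact subset of $U$ there are, for each sign, trees with root $0$, energy $\pm1$, uniformly bounded cost and arbitrarily small defect.
\end{itemize}
\end{defn}

\begin{thm}\label{criterion}
Let $U$ be flexible, $m\ge3$, $u_0\in C^\infty(\overline\Omega,U)$ and $\delta>0$. Then there is a stationary harmonic map $u\in W^{1,2}(\Omega,\overline U)$, equal to $u_0$ on $\partial\Omega$, which satisfies (1)--(3) of Theorem \ref{main} with $\overline U$ in place of $N\times\overline{\mathcal I}$.
\end{thm}

We need three lemmas. In all of them $U$ is flexible.

\begin{lem}\label{prescribe}
For every compact $K\subset U$ there are a compact $K'\subset U$ and a constant $C$ with the following property. For every $b$ based in $K$, every $e\in\R$ and every $\eta>0$, there is a tree $\T$ in $K'$ with root $b$ and
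\[
|e(\T)-e|\le\eta,\qquad c(\T)\le C(|b|+|e|)+\eta,\qquad d(\T)\le\eta .
\]
\end{lem}

\begin{proof}
By (F1) there is a tree with root $b$, cost at most $C|b|$ and small defect. Its energy $e_0$ satisfies $|e_0|\le C|b|$. By (F2) and scaling, there is a tree with root $0$, energy $e-e_0$, cost at most $C|e-e_0|$ and small defect, based at some point $q$ of a fixed compact set. Since $U$ is connected, the base point of $b$ can be joined to $q$ by a broken geodesic in a fixed compact subset of $U$. Traverse this broken geodesic with speed of order $\lambda$, and continue at $q$ with the second tree. The result is a tree with root $0$ at the base point of $b$, whose energy, cost and defect have changed by $O(\lambda)$. Take $\lambda$ small and add the first tree.
\end{proof}

\begin{lem}\label{step}
For every compact $K\subset U$ there are a compact $K'\subset U$ and a constant $C_K$ with the following property. Let $u\in C^\infty(\overline\Omega,K)$, let $R$ be a bounded symmetric matrix field with $\dv S(u)=\dv R$, and let $\delta>0$. Then there are $\tilde u\in C^\infty(\overline\Omega,K')$, equal to $u$ near $\partial\Omega$, and a bounded symmetric $\tilde R$ with $\dv S(\tilde u)=\dv\tilde R$, such that
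\[
\|\tau(\tilde u)\|+\|\tilde R\|+\|\tilde u-u\|\le\delta,\qquad
\big\||\nabla\tilde u-\nabla u|^2\big\|\le C_K\big(\|\tau(u)\|+\|R\|\big)+\delta .
\]
\end{lem}

\begin{proof}
Let $O\Subset U$ be an open set containing $K$ and the compact set from Lemma \ref{prescribe}, and put $K'=\overline O$.

Since $1\le m-2\le m-1$, the projections $\Pi^\perp$ span the symmetric matrices. Indeed, their differences include $v\otimes v-v'\otimes v'$ for every orthonormal pair $v,v'$, and they have nonzero trace. So for a fixed finite family of planes $P_\nu$ we can write
\[
-R=\frac12\sum_\nu(r_\nu^+-r_\nu^-)\Pi_\nu^\perp,\qquad r_\nu^\pm\ge0,\qquad\sum_\nu(r_\nu^++r_\nu^-)\le C|R| .
\]

Fix $\eta\in(0,1)$. For each $x\in\overline\Omega$, Lemma \ref{prescribe} gives trees $\T_x^0$ and $\T_x^\pm$ based at $u(x)$, for the data $(b,e)=(-\tau(u)(x),0)$ and $(b,e)=(0,\pm1)$ respectively. On some neighborhood of $x$, the map $u$ takes values in the three sets given by Lemma \ref{insert}, and $|\tau(u)-\tau(u)(x)|\le\eta$. Choose a finite measurable partition $\{\Omega_i\}$ of $\Omega$ subordinate to these neighborhoods, with associated points $x_i$.

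Insert $\T_{x_i}^0$ with weight $\one_{\Omega_i}$ and any plane. Insert $\T_{x_i}^\pm$ with weight $r_\nu^\pm\one_{\Omega_i}$ and plane $P_\nu$, for each $\nu$. By Remark \ref{super}, $u$ admits in $O$ a modification $(F,M;\lambda,\kappa)$ with
\[
|F+\tau(u)|+|M+R|+\lambda\le C'\eta,\qquad\kappa\le C_K(|\tau(u)|+|R|)+C'\eta .
\]
Here $C'$ depends on $\|R\|_{L^\infty}$ but not on $\eta$. Take $\tilde u$ and $Z$ as in Definition \ref{modif}, and put $\tilde R=R+M+Z$. Then (M2) gives $\dv S(\tilde u)=\dv\tilde R$. If $\eta$ and the accuracy are small, the first estimate follows from (M1) and (M3). The second follows from (M1), (M4) and the identity
\[
|\nabla\tilde u-\nabla u|^2=|\nabla\tilde u|^2-|\nabla u|^2-2\nabla u\cdot(\nabla\tilde u-\nabla u).\qedhere
\]
\end{proof}

\begin{lem}\label{osc}
Let $O\Subset U$ be open and connected, $u\in C^\infty(\overline\Omega,O)$, $B\subset\Omega$ a ball, $W\subset O$ a nonempty open set, and $\delta>0$. There is $\tilde u\in C^\infty(\overline\Omega,O)$, equal to $u$ near $\partial\Omega$, with $\tilde u(B)\cap W\ne\emptyset$ and
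\[
\|\tilde u-u\|+\big\||\nabla\tilde u-\nabla u|^2\big\|+\|\tau(\tilde u)-\tau(u)\|+\|S(\tilde u)-S(u)\|\le\delta .
\]
\end{lem}

\begin{proof}
Let $x_0$ be the center of $B$. Choose a vector field compactly supported in $O$ whose flow $\Psi_s$ satisfies $\Psi_1(u(x_0))\in W$. Let $\chi\in C_c^\infty(B)$ equal $1$ near $x_0$. Put $\Phi(x,s)=\Psi_{\chi(x)s}(u(x))$ and $u_k=\Phi(x,w_k)$, where $w_k$ is given by Lemma \ref{profile} with $\ell=1$ and small $a$. By the chain rule \eqref{chain}, each of the four differences is bounded pointwise by
\[
C\big(|w_k|+|\nabla w_k|+|\nabla w_k|^2+|\Delta w_k|\big)
\]
for large $k$, with $C$ independent of $a$. The norm of this function is at most $Ca+o(1)$. By Lemma \ref{profile}(2), $u_k$ takes values in $W$ at points of $\operatorname{supp}\rho_k$ near $x_0$. Choose $a$ small and then $k$ large.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
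Let $(B_i,W_i)_{i\ge0}$ list all pairs formed from a countable base of balls in $\Omega$ and a countable base of nonempty open sets in $U$. Put $K_0=u_0(\overline\Omega)$. Given $K_i$, let $K_i'$ and $C_i=C_{K_i}$ be as in Lemma \ref{step}. Choose a connected open set $O_i\Subset U$ containing $K_i'$ and meeting $W_i$, and put $K_{i+1}=\overline O_i$. These sets and constants are fixed before any map is constructed.

Put $R_0=0$ if $u_0$ is harmonic, and $R_0=S(u_0)$ otherwise. In both cases $\dv S(u_0)=\dv R_0$. Suppose that $u_i\in C^\infty(\overline\Omega,K_i)$ and $R_i$ are given, and let $\delta_i>0$. Apply Lemma \ref{step} and then Lemma \ref{osc}, adding the change of stress in the second step to the stress error. We obtain $u_{i+1}\in C^\infty(\overline\Omega,K_{i+1})$, equal to $u_0$ near $\partial\Omega$, and $R_{i+1}$, such that
\begin{gather*}
\dv S(u_{i+1})=\dv R_{i+1},\qquad u_{i+1}(B_i)\cap W_i\ne\emptyset,\\
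\|\tau(u_{i+1})\|+\|R_{i+1}\|+\|u_{i+1}-u_i\|\le\delta_i,\\
\big\||\nabla u_{i+1}-\nabla u_i|^2\big\|\le2C_i\big(\|\tau(u_i)\|+\|R_i\|\big)+\delta_i .
\end{gather*}
We require $(1+2C_{i+1})\delta_i\le4^{-i}\delta'$, where $\delta'>0$ is small. Then $u_i$ converges in $W^{1,2}$ to a map $u$ with values in $\overline U$ and trace $u_0$. Moreover $\||\nabla u-\nabla u_i|^2\|\to0$ and $\|u-u_0\|\le2\delta'$. If $u_0$ is harmonic, also $\||\nabla u-\nabla u_0|^2\|\le C\delta'$. Since each $u_i$ is smooth, (2) and (3) follow.

As $\overline U$ is compact, $A(u_i)(\nabla u_i,\nabla u_i)\to A(u)(\nabla u,\nabla u)$ and $S(u_i)\to S(u)$ in $L^1$. Also $\tau(u_i)\to0$ and $R_i\to0$ in $L^1$. Hence $\tau(u)=0$ and $\dv S(u)=0$ in the sense of distributions.

Finally, there are a ball $B_i'\subset B_i$ and $\sigma_i>0$ such that the $\sigma_i$-neighborhood of $u_{i+1}(B_i')$ in $L$ lies in $W_i$. We choose all later $\delta_l$ so small that $\|u-u_{i+1}\|_{L^1}<\sigma_i|B_i'|$. This imposes finitely many conditions on each $\delta_l$. Then $u\in W_i$ on a subset of $B_i$ of positive measure, which proves (1).
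\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

By Theorem \ref{criterion}, it remains to find $\psi$ and $\mathcal I$ such that $N\times\mathcal I$ is flexible for all metrics near $e^{2\psi}h_0$.

Write $h_0=\beta(g-dt^2)$, where $g=h_N/\beta$, and denote points of $L$ by $(y,t)$. A vector $v$ is \emph{horizontal} if $dt(v)=0$. It is a \emph{unit} vector if its square in the Lorentzian metric under consideration is $+1$. A set of vectors \emph{positively spans} a vector space if every vector is a nonnegative combination of its elements. A finite set with this property keeps it under small perturbations, with a uniform bound on the coefficients.

Consider a metric of the form
\begin{equation}\label{sep}
(\beta(y)+\alpha(t))(g-dt^2),\qquad\alpha\ge0 .
\end{equation}
Along a unit speed spacelike geodesic, replace arclength $s$ by the parameter $\sigma$ with $ds=(\beta+\alpha)d\sigma$. The geodesic equations become
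\begin{equation}\label{geo}
t''=-\tfrac12\frac{d\alpha}{dt},\qquad\nabla^g_\sigma y'=\tfrac12\nabla^g\beta,\qquad|y'|_g^2-t'^2=\beta+\alpha .
\end{equation}
Thus $\mu=t'^2+\alpha(t)=|y'|_g^2-\beta(y)$ is constant. We call it the \emph{level} of the geodesic, and of its unit tangent vectors.

A spacelike curve $t\mapsto(y(t),t)$ has at each time a \emph{state} $(y,dy/dt)$ in
\[
\mathcal X=\{(y,\xi)\in TN:|\xi|_g>1\}.
\]
This manifold is connected if $n\ge2$, and has two components if $n=1$. The geodesics of $h_0$ with positive level define a flow $f_t$ on $\mathcal X$, and their level is $\mu=\beta/(|\xi|_g^2-1)$. In the variable $y'=\sqrt\mu\,\xi$, equations \eqref{geo} show that $f_t$ is the Hamiltonian flow of $(|y'|_g^2-\beta)^{1/2}$. So $f_t$ preserves the Liouville measure and the compact sets $\{1/i\le\mu\le i\}$.

We first show that a small perturbation, acting for a long time, can steer finitely many geodesics at will. The use of recurrence is a standard idea in control theory \cite{Lo}.

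\begin{lem}\label{steer}
Let $\mathbf a=(a_1,\dots,a_k)$ and $\mathbf b=(b_1,\dots,b_k)$ be two tuples of distinct states, with $a_i$ and $b_i$ in the same component of $\mathcal X$. Given $j$ and $\epsilon$, there are an integer $T\geq 1$ and $\psi\in C_c^\infty(N\times(0,T))$ with $\|\psi\|_{C^j}<\epsilon$ such that, for each $i$, some spacelike geodesic of $e^{2\psi}h_0$ is a graph over $0\le t\le T$, with state $a_i$ at $t=0$ and state $b_i$ at $t=T$.
\end{lem}

\begin{proof}
Fix $j$ and $\epsilon$, and write $\mathbf a\to\mathbf b$ if the conclusion holds. This relation is transitive, because perturbations can be placed in consecutive slabs. Let $f=f_1$ act on each entry of a tuple. Then $\mathbf a\to f(\mathbf a)$, with $\psi=0$.

We claim that each tuple $\mathbf a$ has a neighborhood $\mathcal N(\mathbf a)$ such that $\mathbf a'\to f(\mathbf a'')$ for all $\mathbf a',\mathbf a''\in\mathcal N(\mathbf a)$. The $k$ geodesics $(y_i(t),t)$ determined by $\mathbf a$ have distinct states at all times, so they meet only at isolated times. Choose a closed interval $[t_1,t_2]\subset(0,1)$ on which they are disjoint. For $\mathbf a',\mathbf a''$ near $\mathbf a$, interpolate with a fixed cutoff function inside $(t_1,t_2)$ between the geodesics determined by $a_i'$ and by $a_i''$. This gives spacelike curves $(\tilde y_i(t),t)$, which tend smoothly to the original geodesics as $\mathbf a',\mathbf a''\to\mathbf a$. Their geodesic curvature vectors $\kappa_i(t)$ for $h_0$ are supported in $(t_1,t_2)$ and tend smoothly to zero. Put
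\[
\psi(y,t)=\sum_i\zeta\big(\operatorname{dist}_g(y,\tilde y_i(t))\big)\,h_0\Big(\kappa_i(t),\big((\exp^g_{\tilde y_i(t)})^{-1}y,\,0\big)\Big).
\]
Here $\zeta$ is a fixed cutoff equal to $1$ near $0$, with support so small that the summands are smooth and have disjoint supports. On the $i$th curve $\psi=0$. Moreover $d\psi=h_0(\kappa_i,\cdot)$ there, since this holds on horizontal vectors, and both sides vanish on the unit tangent $v$. The connection of $e^{2\psi}h_0$ therefore satisfies
\[
\tilde\nabla_vv=\kappa_i+2\,d\psi(v)v-\nabla^{h_0}\psi=0
\]
along the curve. Since $\psi\to0$ in $C^j$, the claim follows.

Let $\mathcal O=\mathcal N(\mathbf a)\cap f(\mathcal N(f^{-1}\mathbf a))$. By Poincar\'e recurrence there are $\mathbf c\in\mathcal O$ and $l\ge2$ with $f^l(\mathbf c)\in\mathcal O$. For any $\mathbf a',\mathbf a''\in\mathcal O$ we get
\[
\mathbf a'\to f(\mathbf c)\to\dots\to f^{l-1}(\mathbf c)\to\mathbf a'' .
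\]
In the last step we used that $f^{l-1}(\mathbf c)$ and $f^{-1}(\mathbf a'')$ lie in $\mathcal N(f^{-1}\mathbf a)$. Thus every tuple has a neighborhood in which any two tuples are related. Since $\dim\mathcal X\ge2$, the tuples of distinct states with entries in prescribed components form a connected set. The lemma follows by transitivity.
\end{proof}

Next we construct a slab in which defects can be made to decay. Fix a smooth function $\alpha_0\ge0$ supported in $[0,3]$, with $d\alpha_0/dt>0$ on $(0,2]$. We take it so small that $\|\frac12\log(1+\alpha_0/\beta)\|_{C^j}<\epsilon$.

\begin{lem}\label{block}
There are $T>0$ and a smooth function $\psi_1$ supported in $N\times[-3,T+3]$, with $\|\psi_1\|_{C^j}<\epsilon$, such that $e^{2\psi_1}h_0$ has the following properties.
\begin{enumerate}
\item Outside $N\times(0,T)$ it has the form \eqref{sep}, with $\alpha(t)=\alpha_0(t-T)+\alpha_0(-t)$.
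\item Every vector based on one of the slices $\{t=-1\}$, $\{t=T+1\}$ is the root of trees in $N\times(-2,T+2)$ that have bounded cost, arbitrarily small defect, and all vertices in $N\times(-\frac32,T+\frac32)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $N\times(T,T+2)$ and $N\times(-2,0)$ the \emph{end zones}. Their metrics are prescribed by (1) and do not depend on $T$, up to translation. We make all choices in these zones first, and determine $T$ afterwards.

A unit vector in an end zone is \emph{low} if its level is less than $\alpha_0(2)$. The low vectors at a point form a set $\{v\text{ unit}:|dt(v)|<s_0\}$ with $s_0>0$. They positively span the tangent space, and their levels are positive. By \eqref{geo}, the geodesic of a low vector never reaches the outer boundary of its zone. In both directions it leaves the zone transversally through the inner boundary, $\{t=T\}$ or $\{t=0\}$.

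\emph{Step 1: junctions.} Let $p$ lie on one of the two slices. Choose points $q_i$ in a small convex normal neighborhood of $p$, contained in $N\times(-\frac32,T+\frac32)$ and in the end zone, such that the vectors $\exp_p^{-1}q_i$ positively span. The same points work for all $p'$ near $p$. By compactness we obtain a finite set of \emph{junctions} in each end zone with the following property. Every vector based on a slice is a nonnegative combination of initial velocities of short geodesics ending at junctions. So it suffices to prove (2) for vectors based at junctions.

\emph{Step 2: the gain.} Let $q$ be a junction and $e_q$ a horizontal unit vector at $q$. Let $\nu$ be the normalized timelike vector in the direction of $\partial_t$. For small $s>0$ and any horizontal unit vector $e$, the vectors $\sqrt{1+s^2}\,e\pm s\nu$ are low. Their convex hull is a cylinder of radius $\sqrt{1+s^2}>1$, and so contains $\pm e_q$ in its interior. We can therefore choose a finite set $\mathcal V_q$ of low vectors at $q$, and a number $\theta<1$ independent of $q$, such that
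\begin{equation}\label{gain}
\pm e_q\in\operatorname{int}\big(\theta\conv\mathcal V_q\big).
\end{equation}
In particular $\mathcal V_q$ positively spans. Condition \eqref{gain} is open, so we may assume that the vectors in $\mathcal V=\bigcup_q\mathcal V_q$ have distinct levels.

To each $v\in\mathcal V$ assign a junction $q'$ in the opposite end zone, and a low vector
\[
\hat v\in\theta\conv\mathcal V_{q'}
\]
close to $e_{q'}$ or to $-e_{q'}$. By \eqref{gain} we can arrange that all the vectors $v$ and $\hat v$ have distinct levels. If $n=1$, we choose the sign so that $v$ and $\hat v$ point in the same direction around the circle. This direction is preserved along their geodesics, since $|y'|_g^2=\beta+\mu>0$.

\emph{Step 3: steering.} The forward geodesic of $v$ leaves its end zone with a certain state. The backward geodesic of $\hat v$ leaves the opposite zone with another state, in the same component of $\mathcal X$. As $v$ ranges over $\mathcal V$, we obtain one tuple of states at $t=0$ and one at $t=T$. The entries of each tuple are distinct, because their levels are distinct. Lemma \ref{steer} now gives $T$ and a perturbation in $N\times(0,T)$ that joins the corresponding states. Together with (1), this defines $\psi_1$. For every $v\in\mathcal V$, the geodesic of $e^{2\psi_1}h_0$ with initial velocity $v$ stays in $N\times(-2,T+2)$ until it arrives at a junction with velocity $\hat v$.

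\emph{Step 4: the trees.} Write a vector $b$ at a junction $q$ as $\sum_{v\in\mathcal V_q}\lambda_vv$, with $\lambda_v\ge0$ and $\sum\lambda_v\le C|b|$. Use the geodesics of Step 3, scaled by $\lambda_v$, as edges. Each arriving velocity $\lambda_v\hat v$ is again a nonnegative combination of elements of $\mathcal V$, with total weight at most $\theta\lambda_v$. Repeat the process. After $l$ generations the defect is at most $C\theta^{l-1}|b|$, and the cost is at most $C|b|/(1-\theta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We use two copies of the slab in Lemma \ref{block}, far apart. For $D>T+6$ put
\begin{gather*}
\psi(y,t)=\psi_1(y,t)+\psi_1(y,t-D),\qquad h_*=e^{2\psi}h_0,\\
\mathcal I=(-2,D+T+2),\qquad U=N\times\mathcal I,\qquad K_0=N\times[-\tfrac32,D+T+\tfrac32].
\end{gather*}
Then $\|\psi\|_{C^j}<\epsilon$. Call a tree \emph{good} if it lies in $U$ and all its vertices, except possibly the base point of its root, lie in the interior of $K_0$. Distances between metrics are measured in $C^1$ on $N\times[-3,D+T+3]$. Geodesics on bounded parameter intervals depend continuously on their initial data and on the metric in this topology, by Gronwall's inequality.

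\emph{Step 1: the choice of $D$.} Let $y_0$ be a critical point of $\beta$. Since $h_*$ has the form \eqref{sep} for $T\le t\le D$, the segment $\{y_0\}\times[T+1,D-1]$ is a timelike geodesic. Its proper length $\Lambda$ tends to infinity with $D$. Its two halves, parametrized by proper time from the midpoint, form a tree with root $0$ and energy $-\Lambda$. The two final velocities do not depend on $D$, up to translation. Attach to them trees from Lemma \ref{block}(2). These have arbitrarily small defect, and energy bounded independently of $D$. So we can fix $D$ such that $h_*$ has good trees with root $0$ based in $\operatorname{int}K_0$, energy at most $-1$, and arbitrarily small defect.

\emph{Step 2: every nonzero vector $b$ based in $K_0$ is the root of a good tree for $h_*$ with defect less than $|b|/2$.} On the outer slices $\{t=-1\}$ and $\{t=D+T+1\}$ this is Lemma \ref{block}(2). At any other point of $K_0$ it is enough to find geodesics in $U$ that end on these slices and whose initial velocities positively span. Between the slices we use future and past directed timelike geodesics. They reach the slices because $h_*$ is conformal to $g-dt^2$, so that every slice is a Cauchy hypersurface. Beyond the slices we use the geodesics of low vectors, which cross the adjacent slice before leaving the end zone.

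\emph{Step 3: condition (F1) on $K_0$, for nearby metrics.} A good tree can be perturbed along with its root and the metric. We keep the numbers $\ell_i$, and project the initial velocities onto the tangent spaces at the new vertices. The tree stays good, and $e,c,d$ vary continuously. The set of vectors $b$ based in $K_0$ with $|b|=1$ is compact. Hence Step 2 gives a compact set $K_1\subset U$, a constant $C_0$ and a neighborhood $\mathcal U$ of $h_*$ with the following property. For each $h\in\mathcal U$, every $b$ based in $K_0$ is the root of a tree in $K_1$ with all vertices in $K_0$, cost at most $C_0|b|$ and defect at most $|b|/2$.

Attach such trees to all defect vectors, and repeat. We find that $b$ is the root of trees in $K_1$ with arbitrarily small defect and
\begin{equation}\label{absorb}
c\le2C_0|b|,\qquad|e|\le C_1|b|,
\end{equation}
where $C_1$ is independent of $h\in\mathcal U$.

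\emph{Step 4: condition (F1) on $U$.} Let $v$ be a horizontal vector with $|v|=1$, based in the compact collar $\{D+T+\frac32\le t\le D+T+2\}$. Let $\gamma$ be its geodesic for $h_*$. By \eqref{geo}, $\gamma$ descends to the slice $\{t=D+T+1\}$ at some parameter $s_v>0$, and
\[
(t\circ\gamma)'(0)=0,\qquad(t\circ\gamma)''(0)<0,\qquad(t\circ\gamma)'<0\ \text{ on }(0,s_v].
\]
These properties persist on $[0,s_v]$ for nearby horizontal vectors and $C^1$-close metrics, since the geodesics are then $C^2$-close. The lower collar is symmetric. By compactness we can shrink $\mathcal U$ so that, for $h\in\mathcal U$, the geodesic of every nonzero horizontal vector based in $U\setminus K_0$ reaches $\operatorname{int}K_0$ without leaving $U$.

Fix $h\in\mathcal U$ and $p\in U\setminus K_0$. The same is then true for all vectors in a neighborhood of the horizontal sphere at $p$. Choose finitely many of these that positively span. By continuity they extend to vector fields with the same two properties near $p$. Together with \eqref{absorb}, this gives (F1) on a neighborhood of $p$. Covering a given compact subset of $U$ by $K_0$ and finitely many such neighborhoods proves (F1).

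\emph{Step 5: condition (F2).} The metric $h_*$ is static for $T+3<t<D-3$, so the slices there are totally geodesic. Take in one of them a unit speed geodesic of length $2C_1+1$, and regard its two halves as a tree with root $0$. Its final velocities have Euclidean norm $1$. Attaching trees as in \eqref{absorb}, we obtain good trees for $h_*$ with root $0$, energy at least $1$, and arbitrarily small defect.

Fix one such tree, and one tree from Step 1, each with defect less than $1/(8C_1)$. Shrink $\mathcal U$ so that, for $h\in\mathcal U$, their perturbations are good and have defects less than $1/(4C_1)$, with energies at least $3/4$ and at most $-3/4$ respectively. Attach trees as in \eqref{absorb} to all their defect vectors. The energies change by at most $1/4$, the costs stay bounded, and the defects become arbitrarily small. After scaling we obtain (F2).

Thus $U$ is flexible for every $h\in\mathcal U$, and Theorem \ref{criterion} completes the proof.
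\end{proof}

\section{Proof of Theorem \ref{surface}}\label{sec:surface}

We first recall or prove the two facts about planar maps that we need. If $u$ is stationary and $m=2$, then $\dv S(u)=0$ is the Cauchy--Riemann equation for the Hopf differential $\mathcal H(\partial_1u,\partial_2u)$, where
\[
\mathcal H(v_1,v_2)=h(v_1,v_1)-h(v_2,v_2)-2i\,h(v_1,v_2).
\]
By Weyl's lemma this function is holomorphic, and hence locally bounded. The second fact is an area estimate. For conformal maps it is a case of the Michael--Simon inequality \cite{MiS}, and a similar bound is known for the area of plane amoebas \cite{PR}. We give a direct proof.

\begin{lem}\label{area}
If $v\in W^{1,2}(\R^2,\R^J)$ has compact support and $\Delta v\in L^1$, then
\[
\int_{\R^2}|\partial_1v\wedge\partial_2v|\le C\|\Delta v\|_{L^1}^2 .
\]
\end{lem}

\begin{proof}
For each component, $\nabla v^a(x)=\frac1{2\pi}\int\frac{x-p}{|x-p|^2}\Delta v^a(p)\,dp$. Hence
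\[
\int|\det(\nabla v^a,\nabla v^b)|\le\frac1{4\pi^2}\iint|\Delta v^a(p)|\,|\Delta v^b(q)|\left(\int\frac{|\det(x-p,x-q)|}{|x-p|^2|x-q|^2}\,dx\right)dp\,dq .
\]
For $p\ne q$ the inner integrand is $O(|x-p|^{-1})$ near $p$, $O(|x-q|^{-1})$ near $q$, and $O(|x|^{-3})$ at infinity. The inner integral is thus finite. It is invariant under similarities, so it does not depend on $p$ and $q$. Sum over $a$ and $b$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{surface}}]
Let $K$ be a compact set containing the image of $u$, and let $t$ be a smooth function with timelike gradient. For $t_0\in[\min_Kt,\max_Kt]$ put $f=\cosh(\lambda(t-t_0))$. Its Hessian for $h$ is
\[
\Hess f=\lambda^2\cosh(\lambda(t-t_0))\,dt\otimes dt+\lambda\sinh(\lambda(t-t_0))\Hess t .
\]
On null vectors based in $K$ we have $|dt(v)|\ge c|v|$. So we can fix $\lambda$, independently of $t_0$, such that $\Hess f(v,v)\ge|v|^2$ for these vectors. If $v_1\wedge v_2=0$ and $\mathcal H(v_1,v_2)=0$, then $v_1$ and $v_2$ are multiples of one null vector. By compactness and homogeneity, there is a constant $C$ such that
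\begin{equation}\label{pointwise}
\tfrac12\big(|v_1|^2+|v_2|^2\big)\le\Hess f(v_1,v_1)+\Hess f(v_2,v_2)+C|v_1\wedge v_2|+C|\mathcal H(v_1,v_2)|
\end{equation}
for all $t_0$ and all pairs of vectors at a point of $K$. The harmonic map equation gives $\Delta(f\circ u)=\sum_i\Hess f(\partial_iu,\partial_iu)$ in the sense of distributions.

Consider concentric discs $B_r\subset B_{4r}$ in a fixed compact subset of $\Omega$, and write $E(r)=\int_{B_r}|\nabla u|^2$. Take for $t_0$ the mean of $t\circ u$ on $B_{2r}\setminus B_r$. Integrate \eqref{pointwise}, with $v_i=\partial_iu$, against a standard cutoff function which equals $1$ on $B_r$ and is supported in $B_{2r}$. Since $|\nabla(f\circ u)|\le C|t\circ u-t_0|\,|\nabla u|$, Poincar\'e's inequality on the annulus and the bound on the Hopf differential give
\[
E(r)\le C\big(E(2r)-E(r)\big)+C\int_{B_{2r}}|\partial_1u\wedge\partial_2u|+Cr^2 .
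\]
Now let $v=\zeta(u-\bar u)$, where $\zeta$ is a standard cutoff equal to $1$ on $B_{2r}$ and supported in $B_{4r}$, and $\bar u$ is the mean of $u$ on $B_{4r}\setminus B_{2r}$. As $|\Delta u|\le C|\nabla u|^2$, Poincar\'e's inequality gives
\[
\|\Delta v\|_{L^1}\le CE(4r)+C\big(E(4r)-E(2r)\big)^{1/2}.
\]
Lemma \ref{area} therefore yields
\[
E(r)\le C\big(E(4r)-E(r)\big)+CE(4r)^2+Cr^2 .
\]
For small $r$ we have $CE(4r)\le\frac12$, uniformly in the center. Hence
\[
E(r)\le\frac{C+\frac12}{C+1}\,E(4r)+Cr^2 .
\]
Iteration gives $E(r)\le Cr^{2\gamma}$ for some $\gamma>0$, and Morrey's lemma shows that $u$ is locally H\"older continuous. Finally, a H\"older continuous $W^{1,2}$ solution of $\Delta u=A(u)(\nabla u,\nabla u)$ with smooth $A$ is smooth, by the classical theory of systems with quadratic growth \cite{Gi}.
\end{proof}

\end{document}
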